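# The reaction time for Keller–Segel chemotaxis: arbitrary data, a sharp scaling law, and an 8π threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev, Nazarov, Ryzhik and Yao estimated the time a chemotactic species needs to consume half of an attracting target. Their theorem covers radial data in the plane with a fast reaction. We prove a stronger half-time estimate without any symmetry, and extend it to slow reactions and higher dimensions. We also show that the heuristic law for slow reactions is false. If $L$ is the initial distance, $\gamma$ the chemotactic coupling and $k$ the reaction rate, the correct law is $L^d/\gamma+\sqrt\gamma/k$. We prove it as an upper bound for arbitrary data, up to a remainder independent of $L$ and $k$, with a matching lower bound for radial data. Finally, the planar half-time is $k^{-\max(1,8\pi/\gamma)+o(1)}$ as $k\to0$.

## 1. Introduction

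### 1.1 The problem

In $\mathbb R^d$, $d\ge2$, consider

$$
\partial_t\rho_1=\Delta\rho_1-\chi\nabla\cdot\big(\rho_1\nabla(-\Delta)^{-1}\rho_2\big)-\epsilon\rho_1\rho_2,\qquad \partial_t\rho_2=-\epsilon\rho_1\rho_2, \tag{1.1}
$$

with $\chi,\epsilon>0$. The mobile species $\rho_1$ (sperm, immune cells) is attracted by an immobile target $\rho_2$ (eggs, infected tissue) and reacts with it.

The initial data are nonnegative. We take $\rho_1^0$ to be a Schwartz function and $\rho_2^0\not\equiv0$ to be smooth and supported in $\overline B_1$. The solution is then global and smooth [KNRY, §3]. Fix $L\ge3$ and put

$$
m=\int\rho_2^0,\qquad M=\int_{B_L}\rho_1^0,\qquad \gamma=\chi m,\qquad k=\epsilon M,\qquad \Theta=\frac{\|\rho_2^0\|_\infty}{m}.
$$

**We assume throughout that $M\ge m$.** The *half-time* $\tau\in(0,\infty]$ is the time at which $\int\rho_2=m/2$.

### 1.2 Previous results

The rigorous study of reaction enhancement by chemotaxis began with the one-density model of Kiselev and Ryzhik [KR]. Related fertilization models are treated in [ES, CKL].

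For (1.1), the best previous result we know of is due to Kiselev, Nazarov, Ryzhik and Yao [KNRY, Theorem 1.1]. Let $d=2$, let both densities be **radial**, and let $\rho_2^0$ be close to a multiple of the indicator of a disc. If $\gamma$, $k/\gamma$ and $M/m$ are large, and $\chi\gamma/\epsilon$ is bounded below, then

$$
\tau\lesssim L^2/\gamma+\log\gamma. \tag{1.2}
$$

They remove the logarithm for the time needed to consume a quarter of the target. Without chemotaxis, for $\rho_1^0$ at distance of order $L$, they show that $\tau\gtrsim L^2/\log k$ if $k\gg1$, and $\tau\gtrsim L^2e^{c/k}$ if $k\ll1$.

That paper leaves two main problems open.

* **Non-radial data.** The proof of (1.2) needs $\rho_1$ to enter the target from all sides. Section 9 of [KNRY] argues that a localized cloud could enter through a narrow sector, concentrate at the centre, and lose essential time.
* **Slow reactions.** For the "risky" regime $k\ll1$, [KNRY, §2.2] gives the heuristic law $\tau\sim L^2/\gamma+1/k$, with a warning that over-concentration may spoil it.

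Later work has handled these difficulties in other settings. Gong and Kiselev [GK] treat fast reactions in one dimension. An, Kiselev and Yao [AKY] treat non-radial planar data and small $k$ for a flux-limited model, in which the drift speed is at most $1$. We address both problems for (1.1) itself.

### 1.3 Results

Our hypothesis on the coupling is the following.

> **(H)** If $d=2$, then $\gamma\ge\gamma_0$ for a fixed $\gamma_0>8\pi$. If $d\ge3$, then $\gamma\ge C_0\max\{L^{d-2},\log(1/k)\}$, where $C_0=C_0(d)$ is large.

The extra conditions for $d\ge3$ reflect the boundedness of the Newtonian potential, which allows mass to escape to infinity. Constants $c,C$, including those implicit in $\asymp$, depend only on $d$ and $\gamma_0$. Constants $c_\Theta,C_\Theta$ may also depend on $\Theta$.

**Theorem 1 (arbitrary data).** *Under* (H),

$$
\tau\le C\Big(\frac{L^d}{\gamma}+1+\frac\gamma k\Big).
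$$

*If in addition $k>4\gamma$ and $\|\rho_1^0\|_\infty\le cM$, then $\tau\le CL^d/\gamma$.*

This improves (1.2) and removes the symmetry assumption. The constant does not depend on the shape of either density. In the regime of [KNRY], over-concentration therefore costs at most a bounded time.

**Theorem 2 (slow reactions).** *Under* (H),

$$
\tau\le C_\Theta\Big(\frac{L^d}{\gamma}+\frac{\sqrt\gamma}{k}+\mathcal R\Big).
$$

*For arbitrary data, $\mathcal R=\gamma\log\gamma$ if $d=2$, and $\mathcal R=\gamma^{d/2}$ if $d\ge3$. If both densities are radial and $\rho_1^0$ is supported in $\overline B_L$, one can take $\mathcal R=\log\gamma$.*

Call the target *ball-like* if it is radial and $\theta\mathbf 1_{B_{r_+}}\le\rho_2^0\le\theta\mathbf 1_{B_1}$ for some $\theta>0$, where $r_+^d=9/10$. Up to a slight dilation, this includes the target in [KNRY].

**Theorem 3 (lower bounds).**

*(a) Let $L\ge8$, let $\rho_1^0$ be supported in $\{L/2\le|x|\le L\}$, and let $\gamma\ge2L^{d-2}\log(2M/m)$. Then $\tau\ge cL^d/\gamma$.*

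*(b) Let the target be ball-like, and let $\rho_1^0$ be radial and supported in $\overline B_L$. If $k\le\max(1,c\sqrt\gamma)$, then $\tau\ge c\sqrt\gamma/k$.*

Combining these theorems gives two-sided estimates.

**Corollary.** *Assume* (H) *and the hypotheses of Theorem 3(a).*

*(i) If $k\ge\gamma$ and $L^d\ge\gamma$, then $\tau\asymp L^d/\gamma$. No symmetry is needed.*

*(ii) Let $\rho_1^0$ be radial and the target ball-like. If $k\le1$ or $L^d\ge\gamma\log\gamma$, then*

$$
\boxed{\ \tau\asymp\frac{L^d}{\gamma}+\frac{\sqrt\gamma}{k}\ } \tag{1.3}
$$

Thus the heuristic reaction time $1/k$ is too small by a factor $\sqrt\gamma$, and **too much chemotaxis slows the reaction**. In the plane, (1.3) is smallest at $\gamma\asymp(kL^2)^{2/3}$, where $\tau\asymp(L/k)^{2/3}$, provided this value of $\gamma$ satisfies the hypotheses.

The last theorem covers weak chemotaxis and shows that $8\pi$ in (H) cannot be lowered.

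**Theorem 4 (threshold).** *Let $d=2$. Fix $\chi>0$ and arbitrary data with $\rho_1^0$ supported in $\overline B_L$. Then*

$$
\lim_{\epsilon\to0}\frac{\log\tau}{\log(1/\epsilon)}=\max\Big\{1,\frac{8\pi}{\gamma}\Big\}.
$$

*If $\gamma>8\pi$, then $\epsilon\tau$ stays between two positive constants as $\epsilon\to0$.*

So any positive amount of chemotaxis replaces the exponentially long diffusive half-time by a polynomial one.

**What is not proved.** For non-radial planar data, our theorems give $\tau\le C_\Theta(L^2/\gamma+1+\sqrt\gamma/k)$ unless both

$$L^2<\gamma^2\log\gamma\quad\text{and}\quad(\sqrt\gamma\log\gamma)^{-1}<k<\gamma.$$

In that window our bound can be larger, by a factor at most $C\sqrt\gamma$. Also, Theorem 3(b) is radial, so for general data the term $\sqrt\gamma/k$ is sharp in the worst-case sense.

### 1.4 Method

We do not use convergence to a ground state. There are two main ideas.

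First, the divergence of the drift is $-\chi\rho_2$, which is proportional to the rate $\epsilon\rho_2$ at which a particle reacts. A diffusing cloud cannot stay confined without being compressed, so confinement forces reaction. Together with Nash's inequality [N], this gives Theorem 1.

Second, the accumulated exposure $\epsilon\int_0^t\rho_1$ satisfies a Dirichlet energy estimate, because the drift is a gradient. The estimate is quadratic in the exposure and linear in $\gamma$, which produces the square root. We truncate it in the manner of Boccardo and Gallouët [BG].

## 2. Preliminaries

Let $G$ be the fundamental solution of $-\Delta$, and set

$$
p=\rho_1/M,\qquad u=\chi\rho_2,\qquad H=G*u,\qquad \lambda=\epsilon/\chi,\qquad w(x,t)=k\int_0^tp(x,s)\,ds .
$$

Then

$$
\partial_tp=\Delta p-\nabla\cdot(p\nabla H)-\lambda up,\qquad -\Delta H=u=u_0e^{-w},\qquad \int u_0=\gamma. \tag{2.1}
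$$

Let $q$ solve the same linear equation as $p$, with $q(0)=p(0)\mathbf 1_{B_L}$. Then $0\le q\le p$, with $q=p$ if $\rho_1^0$ is supported in $\overline B_L$. For $t>0$, the function $q$ is smooth and positive, and it has Gaussian decay together with its derivatives. This justifies the integrations by parts below. We write $q[A]=\int_Aq\,dx$ and $r=|x|$.

All times below lie in $[0,\tau]$. Since $\partial_tu=-kup$ and $\lambda\gamma/k=m/M\le1$,

$$
\int_0^\tau\!\!\int up\le\frac\gamma{2k},\qquad \lambda\int_0^\tau\!\!\int up\le\frac m{2M}\le\frac12,\qquad \frac12\le\int q\le1. \tag{2.2}
$$

When $\tau<\infty$, the first two quantities equal $\gamma/(2k)$ and $m/(2M)$. Since $u\le\Theta\gamma$, it follows that

$$
\tau\ge\frac1{2\Theta k}\qquad\text{if }q=p. \tag{2.3}
$$

Let $\mathcal L=\Delta+\nabla H\cdot\nabla$. For $f\in C^{1,1}_{\rm loc}$ with polynomially bounded derivatives,

$$
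\frac d{dt}\int fq=\int q\,\mathcal Lf-\lambda\int fuq. \tag{2.4}
$$

The drift points inward outside $B_1$. Taking $f=(r-1)_+^2$ therefore gives

$$
\int|x|^2q\le C(L^2+t). \tag{2.5}
$$

For $d=2$, complex notation gives $x\cdot(x-y)/|x-y|^2=\operatorname{Re}(1-y/x)^{-1}$. Hence

$$
\frac r{r+1}\,\frac{\|u\|_1}{2\pi}\le-r\,\partial_rH\le\frac r{r-1}\,\frac{\|u\|_1}{2\pi}\qquad(r>1). \tag{2.6}
$$

For $d\ge3$, the formula for $\nabla G$ and the bound $\|u\|_1\ge\gamma/2$ give $a=a(d)>0$ such that

$$
-\partial_rH\ge a\gamma r^{1-d}\qquad(r\ge2). \tag{2.7}
$$

## 3. Transport

We need only a time-averaged transport estimate, which follows from Lyapunov functions.

**Lemma 5.** *Assume* (H). *There are $R,c_1>0$, depending only on $d$ and $\gamma_0$, with the following property. Let $T\le\tau$ be finite, with $T\le e^{c_1\gamma}$ if $d\ge3$. Then the set*

$$E=\{t\in[0,T]:q[B_R]\ge1/4\}$$

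*satisfies*

$$
T\le2|E|+CL^d/\gamma. \tag{3.1}
$$

*Proof.* If $t\notin E$, then $q[B_R^c]>1/4$ by (2.2). So it suffices to prove

$$
\int_0^Tq[B_R^c]\,dt\le\frac T8+\frac{CL^d}\gamma. \tag{3.2}
$$

*The case $d=2$.* By (2.6) and $\gamma\ge\gamma_0>8\pi$, there are $a>0$ and $R_0>1$ such that $2+r\partial_rH\le-a\gamma$ for $r\ge R_0$. Put

$$\zeta=\min\{1,a\log_+(r/R_0)\},\qquad R=R_0e^{1/a},\qquad f(r)=\int_0^rs\,\zeta(s)\,ds.$$

Since $r\zeta'\le a\le a\gamma/8$,

$$
\mathcal Lf=(2+r\partial_rH)\zeta+r\zeta'\le a\gamma\big(\tfrac18-\mathbf 1_{B_R^c}\big).
$$

Also $f\ge0$, and $f\le L^2/2$ on $B_L$. Integrating (2.4) in time gives (3.2).

*The case $d\ge3$.* Take $R=3$ and $\zeta=\min\{1,(r-2)_+\}$. Define $f$ by

$$f(0)=0,\qquad f'=\zeta\min\{r^{d-1},(2L)^{2d-2}r^{1-d}\}.$$

This function is harmonic and radially increasing outside $B_{2L}$. By (2.7) and $\gamma\ge C_0L^{d-2}$,

$$\mathcal Lf\le3^{d-1}-\tfrac12a\gamma\mathbf 1_{B_{2L}\setminus B_3}.$$

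For large $C_0$ we obtain

$$\int_0^Tq[B_{2L}\setminus B_3]\,dt\le T/16+CL^d/\gamma.$$

To control the mass outside $B_{2L}$, let $g(r)=\exp(-a\gamma r^{2-d}/(d-2))$. Then $\Delta g=a\gamma r^{1-d}g'$, so $\mathcal Lg\le0$ for $r\ge2$. The function $\tilde f=\int_0^r\zeta g'$ satisfies

$$g-g(3)\le\tilde f\le g,\qquad \mathcal L\tilde f\le a\gamma g(3).$$

We have $g(L)/g(2L)\le e^{-cC_0}$. Define $c_1$ by $g(3)/g(6)=e^{-2c_1\gamma}$. For $t\le e^{c_1\gamma}$ and large $C_0$, (2.4) yields

$$
q[B_{2L}^c]\le\frac{g(L)+a\gamma t\,g(3)}{g(2L)-g(3)}\le2e^{-cC_0}+2a\gamma e^{-c_1\gamma}\le\frac1{16}.
$$

This proves (3.2), with $C$ independent of $C_0$. ∎

## 4. Confinement forces reaction: proof of Theorem 1

**Lemma 6.** *For $0\le s<t$ and every measurable set $A$,*

$$
\int_Aq(x,t)\,dx\le|A|^{1/2}\min\big\{C(t-s)^{-d/4},\|q(s)\|_2\big\}+\int_s^t\!\!\int uq.
$$

*Proof.* We add an absorption term that cancels the compression. Let

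$$
\partial_tz=\Delta z-\nabla\cdot(z\nabla H)-(\lambda+1)uz,\qquad z(s)=q(s).
$$

By comparison, $0\le z\le q$. Moreover,

$$
\frac d{dt}\int(q-z)=-\lambda\int u(q-z)+\int uz\le\int uq .
$$

Since $-\Delta H=u$,

$$
\frac12\frac d{dt}\int z^2=-\int|\nabla z|^2-\Big(\lambda+\frac12\Big)\int uz^2\le-\int|\nabla z|^2.
$$

Thus $\|z(t)\|_2\le\|q(s)\|_2$. Nash's inequality $\|z\|_2^{2+4/d}\le C\|\nabla z\|_2^2\|z\|_1^{4/d}$, with $\|z\|_1\le1$, also gives $\|z(t)\|_2\le C(t-s)^{-d/4}$. Write $q=z+(q-z)$ and apply Cauchy–Schwarz to $\int_Az$. ∎

*Proof of Theorem 1.* Let $T$ and $E$ be as in Lemma 5. Choose a constant $h$ with $C|B_R|^{1/2}h^{-d/4}\le1/8$. Lemma 6 gives

$$
\int_{t-h}^t\int uq\ge\frac18\qquad\text{for all }t\in E\text{ with }t\ge h.
$$

Integrate over these $t$ and use (2.2). This gives $(|E|-h)/8\le h\gamma/(2k)$. By (3.1),

$$
T\le C\big(L^d/\gamma+1+\gamma/k\big). \tag{4.1}
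$$

For $d=2$, let $T\uparrow\tau$. For $d\ge3$, take $T=\min(\tau,e^{c_1\gamma})$. By (H), the right side of (4.1) is at most $C(\gamma^2+1+\gamma e^{\gamma/C_0})$. This is less than $e^{c_1\gamma}$ for large $C_0$, so $T=\tau$.

Finally, suppose $k>4\gamma$ and $\|\rho_1^0\|_\infty\le M/(64|B_R|)$. Then $\|q(0)\|_2^2\le1/(64|B_R|)$. Lemma 6 with $s=0$ gives $q[B_R]\le1/8+\gamma/(2k)<1/4$. So $E$ is empty, and (3.1) gives $\tau\le CL^d/\gamma$. ∎

The proof shows that under (H) we may take $T=\tau<\infty$ in Lemma 5. We do so from now on.

**Remark.** The additive constant in Theorem 1 is needed for general data. Take $M=m$ and radial data, with the target supported in $\{1/2\le r\le1\}$ and $\rho_1^0$ supported in $B_{1/4}$. There is no drift in $B_{1/2}$. Apply (2.4) to a smooth $f\ge0$ that equals $0$ on $B_{1/4}$ and $1$ outside $B_{1/2}$. It gives $1/2\le C\tau$ for all $\chi$ and $\epsilon$.

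## 5. The square-root bound for arbitrary data

Define

$$
J=\nabla q-q\nabla H,\qquad D(t)=\int\frac{|J|^2}q .
$$

### 5.1 An energy estimate for the exposure

**Proposition 7.** *Let $E'=E\cap[1,\tau]$. Then*

$$
|E'|\le C\Big(\frac{\sqrt\gamma}k+\int_{E'}D\,dt\Big).
$$

*Proof.* Assume $|E'|>0$. Put

$$
W(x,t)=k\int_{E'\cap[0,t]}q(x,s)\,ds,\qquad A=\frac{k|E'|}{|B_{4R}|},\qquad \phi(s)=\int_0^s(1+v/A)^{-1-1/d}\,dv.
$$

Since $W\le w$, we have $u\le u_0e^{-W}$. The function $\phi$ is increasing and concave, and

$$
0\le\phi(s)\le\min(s,dA),\qquad \frac{(\phi')^2}{|\phi''|}\le A. \tag{5.1}
$$

Below, $\phi$ and its derivatives are evaluated at $W$.

*Step 1: an upper bound for the energy.* Write $\nabla q=J+q\nabla H$ and integrate the second term by parts:

$$
\int\phi'\,\nabla W\cdot\nabla q=\int\phi'\,\nabla W\cdot J+\int\phi\,uq-\int\phi\,\nabla q\cdot\nabla H .
$$

We use two pointwise inequalities:

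$$
-\nabla q\cdot\nabla H=-J\cdot\nabla H-q|\nabla H|^2\le\frac{|J|^2}{4q},
$$

$$
\phi'\,\nabla W\cdot J\le\frac12|\phi''|\,q|\nabla W|^2+\frac{(\phi')^2}{2|\phi''|}\frac{|J|^2}q .
$$

For almost every $t$ we have $\partial_tW=k\mathbf 1_{E'}q$. Using $\phi''<0$ and (5.1), we get

$$
\begin{aligned}
\frac d{dt}\,\frac12\int\phi'|\nabla W|^2
&=k\mathbf 1_{E'}\int\Big(\phi'\,\nabla W\cdot\nabla q+\frac12\phi''q|\nabla W|^2\Big)\\
&\le k\mathbf 1_{E'}\Big(\int\phi\,uq+CAD\Big)\\
&\le\int u_0\,We^{-W}\partial_tW+CkA\,\mathbf 1_{E'}D.
\end{aligned}
$$

Integrate in time and use $\int_0^\infty se^{-s}ds=1$. At time $\tau$,

$$
\frac12\int\phi'|\nabla W|^2\le\gamma+CkA\int_{E'}D. \tag{5.2}
$$

*Step 2: a lower bound for the energy.* Let $\sigma=2d/(d-1)$ and $Z=(1+W(\cdot,\tau)/A)^{1/\sigma}$. Then

$$\phi'|\nabla W|^2=\sigma^2A^2|\nabla Z|^2.$$

Let $\bar Z$ be the mean of $Z$ over $B_{4R}$. Since $\int W\le k|E'|=A|B_{4R}|$, Jensen's inequality gives $\bar Z^\sigma\le2$. On the other hand, the definition of $E$ gives

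$$
\int_{B_R}Z^\sigma\ge\frac{k|E'|}{4A}\ge4|B_R|.
$$

By the Sobolev–Poincaré inequality on $B_{4R}$,

$$
(4^{1/\sigma}-2^{1/\sigma})|B_R|^{1/\sigma}\le\|Z-\bar Z\|_{L^\sigma(B_R)}\le C\|\nabla Z\|_2.
$$

So the left side of (5.2) is at least $cA^2$. Therefore $A\le C(\sqrt\gamma+k\int_{E'}D)$, which is the claim. ∎

### 5.2 The total dissipation

Let $K=\log\gamma$ if $d=2$, and $K=\gamma^{(d-2)/2}$ if $d\ge3$.

**Lemma 8.** *Assume* (H), *$k\le1$ and $\tau>1$. Then*

$$
\int_1^\tau D\,dt\le C_\Theta\big(\gamma K+\gamma\log L+\log(2+\tau)\big).
$$

*Proof.* We use [KNRY, Theorem 3.1], which follows Carlen and Loss [CL]. It concerns Fokker–Planck equations with bounded drift $\nabla H$, bounded nonnegative absorption, and $\Delta H\ge-\Gamma$. It states that

$$\|q(t)\|_\infty\le C\max(t^{-d/2},\Gamma^{d/2})\|q(0)\|_1.$$

Thus $q\le C_\Theta\gamma^{d/2}$ for $t\ge1$. Splitting the convolution at distance $\gamma^{-1/2}$, we obtain

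$$
G*q\le C_\Theta K\qquad(t\ge1). \tag{5.3}
$$

Choose a constant $H_*=C_\Theta\gamma$ with $H\le H_*$ everywhere, and define

$$\mathcal F=\int q\,(\log q-1+H_*-H).$$

Since $\partial_tq=\nabla\cdot J-\lambda uq$,

$$
\mathcal F'=-D+\int(G*q)(-\partial_tu)-\lambda\int uq\log q-\lambda\int uq\,(H_*-H). \tag{5.4}
$$

The last term is nonpositive. Since $\partial_tu\le0$, (5.3) shows that the second term has time integral at most $C_\Theta\gamma K$.

For the third term, use $-q\log q\le sq+e^{-s}$ with $s=\log(2+\tau)$. By (2.2) and $\lambda\gamma\le k\le1$, its time integral is at most $\frac12\log(2+\tau)+1$.

It remains to bound $\mathcal F$ at the endpoints. We have $-H\le\gamma\log(1+|x|)$. Together with (2.5) and the $L^\infty$ bound, this gives

$$\mathcal F(1)\le C_\Theta\gamma\log L.$$

Next, apply $q\log q-q\ge q\log g-g$ with $g=\ell^{-d}e^{-|x|^2/\ell^2}$ and $\ell^2=L^2+\tau$. By (2.5),

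$$\mathcal F(\tau)\ge-C\log(L^2+\tau).$$

Integrating (5.4) over $[1,\tau]$ proves the lemma. ∎

*Proof of Theorem 2 for arbitrary data.* Note that $\mathcal R=\gamma K$. If $k\ge1$, the claim follows from Theorem 1. If $\tau\le1$, it is trivial. Otherwise Lemma 5, Proposition 7 and Lemma 8 give

$$
\tau\le C_\Theta\Big(\frac{L^d}\gamma+\frac{\sqrt\gamma}k+\gamma K+\gamma\log L+\log(2+\tau)\Big).
$$

Since $\log(L/\gamma)\le(L/\gamma)^2$, we have $\gamma\log L\le\gamma\log\gamma+L^2/\gamma$. Finally, absorb $\log(2+\tau)$ into the left side. ∎

## 6. The upper bound for radial data

Let both densities be radial, with $\rho_1^0$ supported in $\overline B_L$, so that $q=p$. Put

$$
S(r)=|\partial B_r|,\qquad U(r,t)=\int_{B_r}u,\qquad P(r,t)=\int_0^tU(r,s)\,\partial_sw(r,s)\,ds .
$$

The function $U$ increases in $r$ and decreases in $t$. Since $\partial_rH=-U/S$,

$$
S\,\partial_rp+Up=\partial_t\Big(p[B_r]+\lambda\int_0^t\!\!\int_{B_r}up\Big).
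$$

The quantity in parentheses lies in $[0,1]$. Multiply by $k$ and integrate in time. For $s<t$ and $y=w(\cdot,t)-w(\cdot,s)$, we get

$$
\big|S\,y'+P(\cdot,t)-P(\cdot,s)\big|\le k. \tag{6.1}
$$

**Lemma 9.** *Assume* (H), *and let $R'=e^{16}R$. For $0<r\le R'$,*

$$
P(r,\tau)\le C_\Theta\sqrt\gamma+Ck(\log\gamma+|\log r|)+\frac{S(r)}{2r}\,w(r,\tau).
$$

*Proof.* Fix $r$ and $V=2^{-j}\gamma$, with $j\ge1$. The times at which $V\le U(r,\cdot)\le2V$, if there are any, form an interval $[s,t]$. With $y$ as above, this interval contributes at most $2Vy(r)$ to $P(r,\tau)$. We claim that

$$
2Vy(r)\le8k+\frac{8V}{1+c_\Theta V^2/\gamma}. \tag{6.2}
$$

We may assume $y(r)>4k/V$. Choose $r_1<r$ with $U(r_1,t)=V/2$. On $[r_1,r]$, (6.1) gives $Sy'\le k-Vy/2$. Hence $Sy'\le-Vy/4$ wherever $y\ge4k/V$. Integrating inward from $r$,

$$
y(r')\ge y(r)\big(1+cV(r-r')\big)\qquad(r_1\le r'\le r).
$$

The annulus $B_r\setminus B_{r_1}$ carries $u(t)$-mass at least $V/2$. Since $u\le\Theta\gamma$, mass at least $V/4$ in this annulus lies at depth $r-|x|\ge c_\Theta V/\gamma$. Therefore

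$$
V\ge U(r,s)-U(r,t)=\int_{B_r}u(t)(e^y-1)\ge\frac V4\,y(r)\Big(1+c_\Theta\frac{V^2}\gamma\Big).
$$

This proves (6.2).

Let $n\ge0$ be the least integer with $2^{-n}\gamma\le S(r)/(2r)$. Then $n\le C(\log\gamma+|\log r|)$. Summing (6.2) over $1\le j\le n$ gives at most $8kn+C_\Theta\sqrt\gamma$. At all remaining times $U\le S/(2r)$, so those times contribute at most $Sw/(2r)$. ∎

*Proof of Theorem 2 for radial data.* Write $w=w(\cdot,\tau)$. Since $\int w\le k\tau$ and $\log(R'/R)=16$, there is $\varrho\in[R,R']$ with $\varrho S(\varrho)w(\varrho)\le k\tau/16$. Integration by parts and (6.1) give

$$
d\int_{B_\varrho}w-\varrho S(\varrho)w(\varrho)=-\int_0^\varrho rS\,w'\,dr\le\int_0^\varrho r\,\big(P(r,\tau)+k\big)\,dr.
$$

By Lemma 9, the right side is at most $C_\Theta(\sqrt\gamma+k\log\gamma)+\frac12\int_{B_\varrho}w$. Hence

$$
\frac{k|E|}4\le\int_{B_\varrho}w\le\frac{k\tau}{16}+C_\Theta(\sqrt\gamma+k\log\gamma).
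$$

Substitute this into (3.1) and absorb $\tau/2$. ∎

## 7. Lower bounds: proof of Theorem 3

In both parts $q=p$, and we may assume $\tau<\infty$.

**(a)** Let $n=\gamma L^{2-d}$, so that $n\ge2\log(2M/m)>1$. Fix a smooth function $\psi$ equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{1/2}$. Put $f(x)=e^{n\psi(x/L)}$.

On the support of $\nabla f$ we have $|\nabla H|\le Cn/L$. Hence $\mathcal Lf\le Cn^2L^{-2}f$. By (2.4), the function

$$Y(t)=\int fp+\lambda e^n\int_0^t\!\!\int up$$

satisfies $Y(0)=1$ and $Y'\le Cn^2L^{-2}Y$. Therefore

$$
e^{n/2}\le e^n\frac m{2M}\le Y(\tau)\le e^{Cn^2\tau/L^2}.
$$

It follows that $\tau\ge cL^2/n=cL^d/\gamma$.

**(b)** Here $\Theta\le C$, so (2.3) proves the claim for bounded $\gamma$. We may thus assume that $\ell=\gamma^{-1/2}$ and $k\ell$ are both sufficiently small.

Let $r_-^d=1/10$. There is $r_0\in[r_-,r_+]$ with $w(r_0,\tau)\ge1/10$. Otherwise the consumed mass $\int\rho_2^0(1-e^{-w})$ would be at most $0.3\,\theta|B_1|<m/2$.

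We claim that there is $c_2>0$ such that, whenever $r_-/2\le r\le r_+$ and $w(r,\tau)\ge1/10$,

$$
X:=\int_{r-2\ell}^r\frac{P(r',\tau)}{S(r')}\,dr'\ge c_2. \tag{7.1}
$$

We may assume $X\le1/40$. Let $I=[r-2\ell,r]$, and choose $t\le\tau$ with $w(r,t)=1/10$. Since $0\le P(\cdot,t)\le P(\cdot,\tau)$, (6.1) bounds the oscillation of $w(\cdot,t)$ on $I$ by $X+Ck\ell\le1/20$. Thus

$$1/20\le w(\cdot,t)\le3/20\quad\text{on }I.$$

In particular $u(\cdot,t)\ge c\gamma$ on $I$, so $U(\cdot,t)\ge c\gamma\ell$ on $[r-\ell,r]$. Since $U$ decreases in time,

$$P(\cdot,\tau)\ge U(\cdot,t)\,w(\cdot,t)\ge c\gamma\ell\quad\text{on }[r-\ell,r].$$

Hence $X\ge c\gamma\ell^2=c$, which proves (7.1).

For such $r$, (6.1) and (7.1) give

$$
w(r-2\ell,\tau)\ge w(r,\tau)+c_2-Ck\ell\ge w(r,\tau)+c_2/2 .
$$

Iterate this inequality inward from $r_0$. After at least $r_-/(4\ell)$ steps we reach a point of $[r_-/4,r_-/2]$ at which $w(\cdot,\tau)\ge c\sqrt\gamma$.

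By (6.1), $S\,\partial_rw\le k$. Therefore $w(\cdot,\tau)\ge c\sqrt\gamma-Ck\ge c\sqrt\gamma/2$ on $[r_-/8,r_-/4]$. We conclude that

$$k\tau\ge\int w(x,\tau)\,dx\ge c\sqrt\gamma.\qquad∎$$

## 8. The threshold: proof of Theorem 4

For $\gamma>8\pi$, the result follows from Theorem 1 and (2.3). Assume $\gamma\le8\pi$. In this section $q=p$. Constants may depend on $\chi$, the data and the exponent $\alpha$ below, but not on $\epsilon\in(0,1]$.

**Upper bound.** Fix $0<\alpha<\gamma/(4\pi)$, so that $\alpha<2$. By (2.6), there is $R_1>1$ with $-r\partial_rH\ge\alpha$ for $r\ge R_1$.

Let $T\le\tau$ be finite and large. By (2.2) and (2.5), we can choose $\Lambda=C\sqrt T$ so that $p[B_\Lambda]\ge1/4$ on $[0,T]$. Define

$$
f(0)=0,\qquad f'(r)=\min\{1,(r-R_1)_+\}\,\big(r^{\alpha-1}-\Lambda^{\alpha-2}r\big)_+ .
$$

Then

$$
\mathcal Lf\le f''+\frac{1-\alpha}rf'\le C\mathbf 1_{B_{R_1+1}}-(2-\alpha)\Lambda^{\alpha-2}\mathbf 1_{B_\Lambda}.
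$$

Since $f\ge0$, and $f\le C$ on $B_L$, (2.4) gives

$$\int_0^Tp[B_{R_1+1}]\,dt\ge cT^{\alpha/2}-C.$$

The coefficients of the equation for $p$ are bounded uniformly in $\epsilon$. The parabolic Harnack inequality [Li] therefore gives

$$\sup_{B_{R_1+1}}p(t)\le C\inf_{B_1}p(t+1)\qquad(t\ge1).$$

It follows that $\inf_{B_1}w(\cdot,T)\ge k(cT^{\alpha/2}-C)$. The left side is at most $\log2$, because half of the target remains. Hence $\tau\le Ck^{-2/\alpha}$.

Letting $\alpha\uparrow\gamma/(4\pi)$ gives the required upper bound on the exponent.

**Lower bound.** For $\gamma=8\pi$, use (2.3). For $\gamma<8\pi$, fix $\alpha\in(\gamma/(4\pi),2)$ and choose $\gamma_1$ with

$$\gamma/2<\gamma_1<\min(\gamma,2\pi\alpha).$$

Let $t_1<\tau$ be the time at which $\|u\|_1=\gamma_1$. By (2.6) and the boundedness of $\nabla H$, we have $-\partial_rH\le b(r)$ for $t\ge t_1$. Here $b$ equals a constant on some interval $[0,R_2]$, and $b=\alpha/r$ beyond it.

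Let $\beta(r)=\int_0^rb$, and define

$$
f(0)=0,\qquad f'(r)=\frac{e^{\beta(r)}}r\int_0^{\min(r,1)}s\,e^{-\beta(s)}\,ds .
$$

Then $0\le f\le C(1+r^\alpha)$ and $\Delta f=bf'+\mathbf 1_{B_1}$. Thus $\mathcal Lf\ge\mathbf 1_{B_1}$ for $t\ge t_1$. By (2.4), (2.2) and (2.5),

$$
\int_{t_1}^\tau p[B_1]\,dt\le\int fp(\tau)+\frac12\sup_{B_1}f\le C(1+\tau)^{\alpha/2}.
$$

Consequently

$$
\gamma_1-\frac\gamma2=k\int_{t_1}^\tau\!\!\int up\le Ck(1+\tau)^{\alpha/2}.
$$

So $1+\tau\ge ck^{-2/\alpha}$. Letting $\alpha\downarrow\gamma/(4\pi)$ completes the proof. ∎
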